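\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\MCE}{MCE}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}

\begin{document}
\title[Approximate Toeplitz-Cuntz-Krieger families]{Approximate Toeplitz-Cuntz-Krieger families and a quantitative uniqueness theorem for higher-rank graphs}
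\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniqueness theorem of Raeburn and Sims says that a Toeplitz-Cuntz-Krieger family whose gap projections are nonzero generates a faithful copy of the Toeplitz algebra. We show that the same hypothesis governs families which satisfy the relations only approximately, and that it determines the operators as well as the algebra. After amplification, such a family is close to a multiple of the Fock representation, uniformly over all product systems of graphs over a given quasi-lattice ordered amenable group.

Our main result is a sharp estimate for $k$-graphs which needs no amplification. If there are no sinks, a family with nonzero gaps which satisfies the relations to within $\delta$ lies within $C_k\delta^{1/2}$ of a Fock family, where $C_k$ does not depend on the graph. We find the optimal correction when there are sinks, and we show that when the gaps are large the perturbation can be made inside any $C^*$-algebra containing the family.
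\end{abstract}

\maketitle

\section{Introduction}

Product systems of graphs over a quasi-lattice ordered group $(G,P)$ include the higher-rank graphs of Kumjian and Pask \cite{KP}, for which $P=\NN^k$. Raeburn and Sims \cite{RS} associated to each finitely aligned product system $E$ a Toeplitz algebra $\Tt C^*(E)$. Their main theorem \cite[Theorem~8.1]{RS} says that, when $G$ is amenable, a Toeplitz-Cuntz-Krieger $E$-family $\{t_\lambda\}$ gives a faithful representation of $\Tt C^*(E)$ provided
\begin{equation}\label{eq:RS}
t_v\prod_{\lambda\in\Lambda}(t_v-t_\lambda t_\lambda^*)\neq0
\quad\text{for all $v\in E^0$ and all finite $\Lambda\subset s^{-1}(v)\setminus\{v\}$.}
\end{equation}
This sharpens the spatial criterion which comes from Fowler's theorem \cite[Theorem~7.2]{F}. Uniqueness theorems have since been proved for more general bimodules and semigroups \cite{Fl,KL,HKLQ}, and Rennie, Robertson and Sims \cite{RRS} showed that in questions of this kind amenability of $G$ can be replaced by amenability of Nica's groupoid \cite{N}. These results all start from operators which satisfy the relations exactly, and they identify the $C^*$-algebra which those operators generate.

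Here we ask what remains true if the relations hold only to within $\delta$. For the simplest $2$-graph the question is about almost doubly commuting isometries, and Voiculescu's almost commuting unitary matrices \cite{V83} show that there need be no exact family nearby. Positive results usually involve infinite multiplicity. Lin \cite{L} has shown that suitably full, approximately multiplicative maps from a separable nuclear $C^*$-algebra in the UCT class into $B(\Hh)$ are close to homomorphisms; the tolerance depends on the algebra. Gerhold and Shalit \cite{GS} obtain an estimate of order $\delta^{1/4}$ for amplifications of universal almost commuting unitaries. Estimates of order $\delta^{1/2}$ appear in work of Haagerup and R{\o}rdam \cite{HR} on rotation algebras and of Kachkovskiy and Safarov \cite{KS} on almost normal operators; see also \cite{DHK}. We know of no earlier estimates for higher-rank graphs.

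It turns out that nonvanishing of the gaps removes the obstructions. Our first result, Theorem~\ref{thm:general}, applies whenever Nica's groupoid is amenable. It says that the infinite amplification of an approximate family with nonzero gaps is close to that of the Fock representation. The tolerance depends on $(G,P)$ but not on $E$, the approximation is simultaneous in all paths of a given degree, and $E$ need not be finitely aligned. The theorem of \cite{RS} follows on taking $\delta=0$, and is not used in the proof.

For general $P$ the amplification cannot be avoided, but for $\NN^k$ it can. Our main Theorem~\ref{thm:main} says that a family on Hilbert space which has nonzero gaps and satisfies the relations among edges to within $\delta$ lies within
\[
C_k\big(\delta^{1/2}+\kappa\delta\big)
\]
of a Fock family with gaps of the same dimensions. Here $\kappa$ measures how far a vertex can be from a dead end: it is $0$ when there are no sinks, and never exceeds the number of vertices. The constant depends only on $k$, the gaps may be one-dimensional, and neither term can be improved. For the infinite $k$-graphs of \cite[\S9]{RS}, we deduce that every approximate family with nonzero vertex projections is within $O(\delta^{1/2})$ of a faithful family on each finite set of edges.

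One would like the nearby family to lie in the $C^*$-algebra $B$ which contains the given one. Nonzero gaps are not enough for this. Theorem~\ref{thm:inB} shows that, for row-finite $k$-graphs and arbitrary $B$, it suffices that each gap dominate two copies of its vertex projection. The family is then within $C_k\delta^{1/2}$ of an exact family in $B$, and is determined to the same accuracy by the Murray-von Neumann classes of its vertex projections. If $B$ is purely infinite and simple, the hypothesis is again just that the gaps are nonzero. Qualitative statements of this type belong to the Kirchberg-Phillips classification theory (see \cite{G}); our proof gives the optimal rate and uses no $KK$-theory. We do not obtain rates for semigroups other than $\NN^k$, nor perturbations inside $B$ for graphs which are not row-finite.

Several of our tools are borrowed. Slowly varying cutoffs along a shift go back to Berg \cite{Be}. Dilating one generator at a time and then absorbing the complement is the strategy of \cite{GS}, and the quadratic estimate for compressions is used in \cite{DHK}. In \S\ref{sec:inB} we adapt Pimsner's rotation homotopy \cite{P}, the familiar passage from a homotopy to a stable approximate equivalence (see \cite{D}), and Cuntz's cancellation argument \cite{C}.

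After fixing notation in \S\ref{sec:prelim}, we define approximate families in \S\ref{sec:approx} and treat general $(G,P)$ in \S\ref{sec:general}. In \S\ref{sec:Nk} we develop an approximate Wold decomposition for $\NN^k$. We use it to prove the main theorem in \S\ref{sec:main} and its $C^*$-algebraic counterpart in \S\ref{sec:inB}. The examples in the last section show that the estimates are optimal and that the hypotheses cannot be dropped.

\section{Preliminaries}\label{sec:prelim}

\subsection{Product systems of graphs}
We use the conventions of \cite{RS}. Thus $P$ is a submonoid of a countable group $G$ with $P\cap P^{-1}=\{e\}$, we write $g\le h$ when $g^{-1}h\in P$, and each finite subset of $G$ which has an upper bound in $P$ has a least one in $P$. When $p\vee q<\infty$ we put $p\bs q:=p^{-1}(p\vee q)$.

A product system $E$ of graphs over $P$ has countable sets $E^1_p$ of paths of degree $p$, with $E^1_e=E^0$, and $E^1$ denotes their union. The product $\lambda\mu$ is defined when $r(\lambda)=s(\mu)$, it is associative, and each path of degree $pq$ is uniquely a product of paths of degrees $p$ and $q$. We write $\MCE(\mu,\nu)$ for the set of paths $\mu\alpha=\nu\beta$ of degree $d(\mu)\vee d(\nu)$, and $E$ is \emph{finitely aligned} if these sets are finite. In that case a \emph{Toeplitz-Cuntz-Krieger $E$-family} consists of partial isometries $t_\lambda$ such that the $t_v$ are mutually orthogonal projections, $t_\lambda t_\mu=t_{\lambda\mu}$ when $r(\lambda)=s(\mu)$, and
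\[
t_\mu^*t_\nu=\sum_{\mu\alpha=\nu\beta\in\MCE(\mu,\nu)}t_\alpha t_\beta^*.
\]
The algebra $\Tt C^*(E)$ is universal for such families.

\subsection{Graded modules}
Let $B$ be a $C^*$-algebra. By a \emph{module} we mean a collection $H=(H_v)_{v\in E^0}$ of right Hilbert $B$-modules. An \emph{operator} $H\to H'$ is a uniformly bounded collection of adjointable operators $H_v\to H'_v$, with the supremum norm. We write $H\precsim H'$ if there is an operator $V:H\to H'$ with $V^*V=1$. If $B=\CC$ and each $H_v$ is separable, we call $H$ a \emph{graded Hilbert space}; other $B$ are needed only for \S\ref{sec:inB}. We write $\ell^2$ for the graded Hilbert space which is $\ell^2(\NN)$ at every vertex.

For $p\in P$, define a module $X_pH$ by
\[
(X_pH)_v:=\bigoplus_{\lambda\in E^1_p,\ s(\lambda)=v}H_{r(\lambda)}.
\]
An operator $V:H\to H'$ acts diagonally to give $X_p(V):X_pH\to X_pH'$. This operation is contractive and respects products, adjoints and direct sums. The factorisation property identifies $X_pX_q$ with $X_{pq}$, and these identifications are associative because they only relabel paths. \emph{We usually write $V$ for $X_p(V)$}; the domain determines what is meant.

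We often use that if $\|W^*W-1\|\le\eta\le\frac12$, then $W(W^*W)^{-1/2}$ is an isometry within $\eta$ of $W$, and that projections at distance less than $1$ have isomorphic ranges.

\subsection{Families and intertwiners}
A \emph{family} on $H$, indexed by a set $F\subset P$, consists of operators $T_p:X_pH\to H$ for $p\in F$. We put $\|T\|:=\sup_p\|T_p\|$ and
\[
\dist(S,T):=\inf\big\{\sup_{p\in F}\|US_p-T_pU\|:U\text{ unitary}\big\},
\]
writing $\dist_F$ if we need to specify $F$. An \emph{$\eps$-intertwiner} from $S$ to $T$ is an operator $V$ such that
\[
\|VS_p-T_pV\|\le\eps\quad\text{and}\quad\|VS_p^*-T_p^*V\|\le\eps\qquad\text{for }p\in F,
\]
and an \emph{$\eps$-embedding} is an $\eps$-intertwiner with $V^*V=1$. Errors add when contractive intertwiners are composed. We write $T^\infty$ for the direct sum of countably many copies of $T$, and $T^Q$ or $T^{QH}$ for the compression of $T$ by a projection $Q$.

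\begin{lemma}\label{lem:split}
\textup{(1)} Let $V$ be an $\eps$-embedding of $S$ in $T$, and let $Q=1-VV^*$. Then $\|QT_p-T_pQ\|\le\eps$ for all $p$, and $\|T-(VSV^*\oplus T^Q)\|\le2\eps$.

\textup{(2)} If $S^\infty$ has an $\eps$-embedding in $T$, then $\dist(T,T\oplus S)\le4\eps$.
\end{lemma}

\begin{proof}
The operators $V^*T_pV-S_p$, $QT_pV$ and $QT_p^*V$ have norm at most $\eps$, which gives (1). For (2), note that $T$ is within $2\eps$ of a family $S^\infty\oplus T^Q$, whose unitary equivalence class is unchanged by adding $S$.
\end{proof}

The \emph{Fock family} $L(M)$ of a module $M$ acts on $\Ff(M):=\bigoplus_{p\in P}X_pM$, and $L_q$ is the inclusion of $X_q\Ff(M)=\bigoplus_pX_{qp}M$ in $\Ff(M)$. If every $M_v$ is $\CC$, this is the Fock representation on $\ell^2(E^1)$ of \cite[Example~7.4]{RS}. For any graded Hilbert space $M$, it is the direct sum over $w\in E^0$ of $\dim M_w$ copies of the summand $\ell^2(r^{-1}(w))$.

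\section{Approximate Toeplitz-Cuntz-Krieger families}\label{sec:approx}

\begin{definition}
Let $R\subset P$ be finite and $\delta\ge0$. An \emph{$(R,\delta)$-family} is a family $(T_p)_{p\in P}$ of contractions on a graded Hilbert space such that $T_e=1$ and
\begin{equation}\label{eq:rels}
\|T_pT_q-T_{pq}\|\le\delta,\qquad
\|T_p^*T_q-T_{p\bs q}T_{q\bs p}^*\|\le\delta\qquad\text{for }p,q\in R.
\end{equation}
Here $T_{p\bs q}T_{q\bs p}^*$ is the composite $X_qH\to X_{p\vee q}H\to X_pH$, and is $0$ if $p\vee q=\infty$.
\end{definition}

Let $T$ be a family on a graded Hilbert space $H$, and let $t_v$ be the projection of $\Hh:=\bigoplus_vH_v$ onto $H_v$. Each $T_p$ is a row of operators $t_\lambda:H_{r(\lambda)}\to H_{s(\lambda)}$, which we regard as operators on $\Hh$ and call the \emph{entries} of $T$. The matrix entries of the operators in \eqref{eq:rels} are
\begin{equation}\label{eq:entries}
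t_\lambda t_\mu-t_{\lambda\mu}\qquad\text{and}\qquad
t_\mu^*t_\nu-\sum_{\mu\alpha=\nu\beta\in\MCE(\mu,\nu)}t_\alpha t_\beta^*.
\end{equation}
So for finitely aligned $E$, the families which satisfy \eqref{eq:rels} with $\delta=0$ for all $R$ are the nondegenerate Toeplitz-Cuntz-Krieger families on separable Hilbert spaces. Fock families satisfy \eqref{eq:rels} with $\delta=0$ for every $E$.

\begin{definition}
A family $T$ on a graded Hilbert space \emph{has gaps for $R$} if
\begin{equation}\label{eq:gap}
\inf\Big\{\sum_{\lambda\in\Lambda}\|t_\lambda^*\xi\|^2:\xi\in H_v,\ \|\xi\|=1\Big\}\le\frac12
\qquad\text{for all }v\in E^0,
\end{equation}
where $\Lambda=d^{-1}(R\setminus\{e\})$. It \emph{has weak gaps for $R$} if \eqref{eq:gap} holds for each finite subset $\Lambda$ of $d^{-1}(R\setminus\{e\})$.
\end{definition}

The range projections of a Toeplitz-Cuntz-Krieger family commute. Such a family therefore has weak gaps for all $R$ exactly when \eqref{eq:RS} holds, and has gaps for all $R$ exactly when the spatial hypothesis of \cite[Proposition~7.6]{RS} holds. The two notions agree for row-finite $E$, and the next lemma connects them in general.

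\begin{lemma}\label{lem:weak}
Suppose that $T$ has weak gaps for $R$, and let $C$ be the $C^*$-algebra generated by its entries and the $t_v$. There is a nondegenerate representation $\rho$ of $C$ on a separable Hilbert space, approximately unitarily equivalent to the identity representation, such that the family $\rho(T)$ with entries $\rho(t_\lambda)$ has gaps for $R$. If $E$ is finitely aligned and $T$ is an $(R,\delta)$-family, then so is $\rho(T)$.
\end{lemma}

\begin{proof}
Suppose that for $\Lambda=d^{-1}(R\setminus\{e\})$ the infimum in \eqref{eq:gap} at $v$ is $c>\frac12$. For finite subsets $\Lambda$ put $\Delta_\Lambda:=\sum_{\lambda\in\Lambda}t_\lambda t_\lambda^*$. By compactness there is a state $\omega$ of $B(\Hh)$ such that $\omega(t_v)=1$ and $\omega(\Delta_\Lambda)\le\frac12$ for all $\Lambda$. Write $\omega=\omega_n+\omega_s$ as a sum of positive functionals, with $\omega_n$ normal and $\omega_s$ zero on the compact operators. Since $\sup_\Lambda\omega_n(\Delta_\Lambda)\ge c\|\omega_n\|$, we have $\omega_s\ne0$ and $\sup_\Lambda\omega_s(\Delta_\Lambda)\le\frac12\|\omega_s\|$.

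Let $\rho_v$ be the GNS representation of $C+\CC1$ for $\omega_s/\|\omega_s\|$. It annihilates the compact operators in $C+\CC1$. Its cyclic vector lies in the range of $\rho_v(t_v)$, so $\rho_v|_C$ is nondegenerate, and this vector witnesses \eqref{eq:gap} at $v$. Let $\rho$ be the direct sum of $\id$ and all these $\rho_v$. Voiculescu's theorem \cite{V76} says that the identity representation of a separable unital subalgebra of $B(\Hh)$ absorbs, up to approximate unitary equivalence, each separable unital representation which annihilates its compact operators. So $\rho$ is as required.

If $E$ is finitely aligned, the sums in \eqref{eq:entries} are finite and hence are preserved by $\rho$. The norm of an operator matrix is the supremum of the norms of its finite submatrices, so $\rho$ does not increase the norms in \eqref{eq:rels}.
\end{proof}

\section{A uniqueness theorem for approximate families}\label{sec:general}

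Let $\Dd$ be the real span of the characteristic functions $1_{pP}$ on $P$. Every finite subset of $\Dd$ lies in a finite-dimensional unital subalgebra, so any real function of finitely many elements of $\Dd$ belongs to $\Dd$. We use the following form of amenability.

\begin{itemize}
\item[(A)] For each finite $F\subset P$ and $\eta>0$ there are nonnegative $m_g\in\Dd$, indexed by $g\in G$ and almost all zero, such that $\sum_gm_g=1$ and
$\sum_g|m_{qg}(qx)-m_g(x)|\le\eta$ for $q\in F$ and $x\in P$.
\end{itemize}

If $G$ is amenable, F{\o}lner sets give constant functions $m_g$ with these properties. More generally, (A) holds if the groupoid of the partial action of $G$ on the spectrum of $C^*(\Dd)$ is amenable: normalise the compactly supported functions in the definition of amenability, and approximate them by locally constant ones. By \cite[Theorem~5.6.41]{CELY} and \cite[Theorem~5.6.18]{BO}, this groupoid is amenable precisely when $C^*_\lambda(P)$ is nuclear.

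\begin{theorem}\label{thm:general}
Suppose that $(G,P)$ satisfies \textup{(A)}. For each finite $F\subset P$ and $\eps>0$ there are a finite $R\subset P$ and $\delta>0$ such that, for every product system $E$ of graphs over $P$ and every $(R,\delta)$-family $T$ which has gaps for $R$,
\[
\dist_F\big(T^\infty,L(\ell^2)\big)\le\eps.
\]
\end{theorem}

We shall embed each of the two families approximately in the other. First we move the weights $m_g$ from $G$ to $P$.

\begin{lemma}\label{lem:folner}
Assume \textup{(A)}, and let $F\subset P$ be finite and $0<\eta<1$. There are nonnegative $f_p\in\Dd$, indexed by $p\in P$ and almost all zero, such that $f_p$ vanishes off $pP$, $\sum_pf_p^2=1$, and for $q\in F$ the functions
\[
a_q(x):=\sum_pf_{qp}(qx)f_p(x),\qquad b_q(x):=\sum_pf_{qp}(qx)^2
\]
take values in $[1-\eta,1]$.
\end{lemma}

\begin{proof}
Take $m_g$ as in (A), and let $\Gamma=\{g:m_g\ne0\}$. For $g\in\Gamma$ and $x\in P$, the finite set $\{h\in g\Gamma^{-1}:h\le x\}$ contains $e$, so all its upper bounds lie in $P$, and it has a least upper bound $p_g(x)\le x$. Each set $\{x\in P:h\le x\}$ is empty or equal to $(e\vee h)P$. Thus $p_g$ takes finitely many values, and the characteristic functions of its level sets lie in $\Dd$. Left translation preserves the order, so $p_{qg}(qx)=qp_g(x)$ whenever $g,qg\in\Gamma$. Define
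\[
f_p(x)^2:=\sum\{m_g(x):g\in\Gamma,\ p_g(x)=p\},
\]
and put $f_h=0$ for $h\notin P$. For fixed $q$ and $x$, the measures $p\mapsto f_p(qx)^2$ and $p\mapsto f_{q^{-1}p}(x)^2$ are the images of $g\mapsto m_{qg}(qx)$ and $g\mapsto m_g(x)$ under a single map on $\Gamma\cup q^{-1}\Gamma$. Hence
\[
2-2a_q(x)=\sum_p|f_p(qx)-f_{q^{-1}p}(x)|^2\le\sum_p|f_p(qx)^2-f_{q^{-1}p}(x)^2|\le\eta.
\]
Finally $a_q^2\le b_q\le1$ by the Cauchy-Schwarz inequality.
\end{proof}

In the next two proofs $T$ is an $(R,\delta)$-family, and $V\doteq W$ means that $\|V-W\|=O(\delta)$ once $R$ contains a certain finite set. This set and the implied constant depend only on the elements of $P$ and $\Dd$ involved, and not on $E$ or $T$. The functions $1_{pP}$ are linearly independent, so for $f=\sum c_p1_{pP}$ we can define $\hat f:=\sum c_pT_pT_p^*$. With $f^q(x):=f(qx)$, we have
\begin{equation}\label{eq:calculus}
\hat f\hat g\doteq\widehat{fg}\qquad\text{and}\qquad\hat f\,T_q\doteq T_q\widehat{f^q}.
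\end{equation}
Indeed, both follow by linearity from
\[
T_pT_p^*T_q\doteq T_{p\vee q}T_{q\bs p}^*\doteq T_qT_{q\bs p}T_{q\bs p}^*
\]
and the identity $(1_{pP})^q=1_{(q\bs p)P}$, with the obvious changes if $p\vee q=\infty$. If $0\le f\le\eta$, then $f$ and $\eta-f$ are squares in $\Dd$, and therefore $\|\hat f\|\le\eta+O(\delta)$.

\begin{prop}\label{prop:out}
Assume \textup{(A)}. For each finite $F\subset P$ and $\eps>0$ there are finite sets $D,R\subset P$ and $\delta>0$, independent of $E$, such that every $(R,\delta)$-family $T$ on $H$ has an $\eps$-embedding in $L(H)$, with respect to $F$, whose range lies in $\bigoplus_{p\in D}X_pH$.
\end{prop}

\begin{proof}
Take $f_p$ as in Lemma~\ref{lem:folner}, let $D=\{p:f_p\ne0\}$, and define $W:H\to\Ff(H)$ by $Wh=(T_p^*\hat f_ph)_p$. By \eqref{eq:calculus} we have $W^*W\doteq1$, and for $q\in F$,
\begin{align*}
W^*L_qW&=\sum_p\hat f_{qp}T_{qp}T_p^*\hat f_p\doteq T_q\hat a_q,\\
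W^*L_qL_q^*W&=\sum_p\hat f_{qp}T_{qp}T_{qp}^*\hat f_{qp}\doteq T_q\hat b_qT_q^*.
\end{align*}
Both $\hat a_q$ and $\hat b_q$ are within $\eta+O(\delta)$ of $1$. Expanding with the $C^*$-identity gives
\[
\|L_qW-WT_q\|^2\le2\eta+O(\delta),\qquad\|L_q^*W-WT_q^*\|^2\le3\eta+O(\delta).
\]
Choose first $\eta$ and then $R$ and $\delta$, and replace $W$ by $W(W^*W)^{-1/2}$.
\end{proof}

\begin{prop}\label{prop:in}
For finite $F,D\subset P$ and $\eps>0$ there are a finite $R\subset P$ and $\delta>0$, independent of $E$, with the following property. If $T$ is an $(R,\delta)$-family on $H$ which has gaps for $R$, then there are a graded subspace $M$ with every $M_v\ne0$ and an operator $J:\Ff(M)\to H$ with $\|J\|\le2$ such that, for $q\in F$,
\[
\|\Pi(J^*J-1)\Pi\|\le\eps,\quad\|(JL_q-T_qJ)\Pi\|\le\eps,\quad\|(JL_q^*-T_q^*J)\Pi\|\le\eps,
\]
where $\Pi$ is the projection onto $\bigoplus_{p\in D}X_pM$.
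\end{prop}

\begin{proof}
Let $D'=D\cup F\cup FD\cup(F^{-1}D\cap P)$, and let $R_0$ consist of the elements $p\bs q\ne e$ with $p,q\in D'$ and $p\vee q<\infty$. We require $R\supset R_0$. By \eqref{eq:calculus}, the operator $\Delta:=\sum_{p\in R_0}T_pT_p^*$ satisfies $\prod_{n=0}^{|R_0|}(\Delta-n)\doteq0$, so its spectrum lies within $O(\delta)$ of $\NN$. Let $M$ be its spectral subspace for $[0,\frac12]$. Each $M_v$ is nonzero by \eqref{eq:gap}, and $\|T_p^*|_M\|=O(\delta^{1/2})$ for $p\in R_0$.

It now follows from \eqref{eq:rels} that for $p,q\in D'$ the restriction of $T_q^*T_p$ to $X_pM$ is within $O(\delta^{1/2})$ of $T_{q^{-1}p}$ if $q\le p$, and of $0$ otherwise. Let $J$ be $T_p$ on $X_pM$ for $p\in D'$, and $0$ on the other summands. For distinct $p,q$ at least one of $q\le p$ and $p\le q$ fails, so $J^*J$ is within $O(\delta^{1/2})$ of the projection onto $\bigoplus_{p\in D'}X_pM$. This gives the first estimate and the bound on $\|J\|$ for small $\delta$. The third estimate follows from the description of $T_q^*T_p$, and the second from $T_qT_p\doteq T_{qp}$.
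\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix a small $\eta>0$. Apply Proposition~\ref{prop:out} to $F$ and $\eta$ to get $D$, apply Proposition~\ref{prop:in} to $F$, $D$ and $\eta$, and take $R$ and $\delta$ which serve for both. Write $L=L(\ell^2)$, and let $M$ and $J$ be those given for $T$. The graded spaces $H^\infty$, $M^\infty$ and $\Ff(\ell^2)$ are all isomorphic to $\ell^2$.

Proposition~\ref{prop:out} gives an $\eta$-embedding of $T^\infty$ in $L$. It also gives an $\eta$-embedding $V$ of $L$ in $L(M^\infty)$ with range in the degrees $D$. Then $J^\infty V$ is a $3\eta$-intertwiner from $L$ to $T^\infty$ which is within $\eta$ of an isometry, so $L$ has a $5\eta$-embedding in $T^\infty$. Both families are unitarily equivalent to their own amplifications. By Lemma~\ref{lem:split}(2), they are within $4\eta$ and $20\eta$ respectively of $L\oplus T^\infty$, and the theorem follows.
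\end{proof}

\begin{cor}\label{cor:general}
Let $F,\eps,R,\delta$ be as in Theorem~\ref{thm:general}, let $E$ be finitely aligned, and let $T$ be an $(R,\delta)$-family which has weak gaps for $R$. For each finite $\Lambda\subset E^0\cup d^{-1}(F)$ there is a family $\{t'_\lambda\}$, unitarily equivalent to the infinite amplification of the Fock representation, such that $\|t_\lambda^\infty-t'_\lambda\|\le2\eps$ for $\lambda\in\Lambda$.
\end{cor}

\begin{proof}
Apply the theorem to the family $\rho(T)$ of Lemma~\ref{lem:weak}.
\end{proof}

To recover \cite[Theorem~8.1]{RS}, let $\{t_\lambda\}$ be a Toeplitz-Cuntz-Krieger family satisfying \eqref{eq:RS}, and represent the $C^*$-algebra it generates faithfully and nondegenerately on a separable Hilbert space. The corollary applies for all $F$ and $\eps$, so every $*$-polynomial in the $t_\lambda$ has the same norm as in the Fock representation. The same holds for the universal family, so the associated representation of $\Tt C^*(E)$ is isometric.

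\section{Product systems over $\NN^k$}\label{sec:Nk}

From now on $P=\NN^k$, except in Example~\ref{eg:amp}. We call paths of degree $e_i$ \emph{edges of colour $i$}, and write $X_i=X_{e_i}$. Modules are over an arbitrary $B$ unless we say otherwise.

\subsection{Relations among edges}

\begin{definition}\label{def:delta}
A \emph{$\delta$-family} on a module $H$ consists of operators $T_i:X_iH\to H$ for $1\le i\le k$ such that
\[
\|T_i^*T_i-1\|\le\delta,\qquad\|T_iT_j-T_jT_i\|\le\delta,\qquad\|T_i^*T_j-T_jT_i^*\|\le\delta\qquad(i\ne j).
\]
\end{definition}

If $\delta=0$, then the products $T_n:=T_1^{n_1}\cdots T_k^{n_k}$ satisfy \eqref{eq:rels} exactly, by the usual computation for doubly commuting isometries. So for finitely aligned $E$, the entries of a $0$-family generate a Toeplitz-Cuntz-Krieger family; compare \cite[Lemma~9.2]{RS}. We also use families in a subset of the colours, and a family in no colours is just a module. Since $X_nX_j=X_jX_n$, each $\delta$-family $Y$ on $H$ gives a $\delta$-family $X_nY$ on $X_nH$, and $X_n$ carries $\eps$-intertwiners to $\eps$-intertwiners.

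\emph{In \S\S\ref{sec:Nk}--\ref{sec:inB}, implied constants depend only on $k$, and $\delta$ and $\eps$ are positive and smaller than a constant depending only on $k$.} Replacing $T_i$ by $T_i(T_i^*T_i)^{-1/2}$ moves a $\delta$-family by at most $\delta$ and yields an $O(\delta)$-family of isometries.

The operators $T_iT_i^*$ are commuting projections up to $O(\delta)$. Hence the spectrum of $\Delta:=\sum_iT_iT_i^*$ lies within $O(\delta)$ of $\{0,\dots,k\}$. We call the spectral projection $q_T$ of $\Delta$ for $[0,\frac12]$ the \emph{gap projection}, and write $M(T)$ for its range. Comparing both sides with $\prod_{n=1}^k(1-\Delta/n)$ shows that
\begin{equation}\label{eq:q}
\Big\|q_T-\prod_i(1-T_iT_i^*)\Big\|=O(\delta).
\end{equation}
We have $M(L(M))=M$. On a graded Hilbert space, $T$ has gaps for $\{e_1,\dots,e_k\}$ exactly when every $M(T)_v$ is nonzero.

\begin{lemma}\label{lem:quad}
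\textup{(1)} If $T$ is a $\delta$-family and $Q$ is a projection with $\|QT_i-T_iQ\|\le\eps$ for all $i$, then $T^Q$ is a $(\delta+2\eps^2)$-family.

\textup{(2)} If $Y,Y',Y''$ are $\delta$-families on one module which are within $\eps$ of one another, then $Y'+Y''-Y$ and all convex combinations of $Y$ and $Y'$ are $O(\delta+\eps^2)$-families.

\textup{(3)} Let $S$ and $T$ be $\delta$-families. If $S$ has an $\eps$-embedding in $T$, then $M(S)\precsim M(T)$. If $\dist(S,T)\le\eps$, then $M(S)\cong M(T)$.
\end{lemma}

\begin{proof}
If $a$ and $b$ are among the $T_i$ and $T_i^*$, then $\|Qa(1-Q)bQ\|\le\eps^2$, which gives (1). The relations are polynomials of degree two, so they preserve the affine combinations in (2) up to terms which are bilinear in the differences. For (3), an $\eps$-embedding $V$ satisfies $\|q_TV-Vq_S\|=O(\eps+\delta)$ by \eqref{eq:q}. So $q_TV|_{M(S)}$ is close to an isometry into $M(T)$, and if $V$ is unitary then $Vq_SV^*$ is close to $q_T$.
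\end{proof}

\subsection{Removing one colour}\label{sec:colour}
Fix a colour $i$ and write $X=X_i$. We write a $\delta$-family of isometries on $H$ as $T=(A,Y)$, where $A=T_i$ and $Y$ is the family in the other colours. The relations between $A$ and $Y$ say precisely that
\begin{equation}\label{eq:mixed}
\text{$A$ is a $\delta$-embedding of $XY$ in $Y$.}
\end{equation}
Let $Q=1-AA^*$ and $K=QH$. By Lemmas~\ref{lem:split} and~\ref{lem:quad}, $Y^K$ is an $O(\delta)$-family and the inclusion of $K$ is a $\delta$-embedding of $Y^K$ in $Y$. By \eqref{eq:q}, the gap projection of $Y^K$ is within $O(\delta)$ of $q_T$. Thus
\begin{equation}\label{eq:samegap}
M(T)\cong M(Y^K)\precsim M(Y).
\end{equation}
Let
\[
\Omega_n:K\oplus XK\oplus\dots\oplus X^{n-1}K\oplus X^nH\to H
\]
be the unitary $(1,A,\dots,A^n)$. Applying Lemma~\ref{lem:split}(1) $n$ times shows that
\begin{equation}\label{eq:wold}
\big\|Y-\Omega_n(Y^K\oplus\dots\oplus X^{n-1}Y^K\oplus X^nY)\Omega_n^*\big\|\le2n\delta.
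\end{equation}

In the other direction, let $Z$ be a family in the colours $j\ne i$ on a module $H'$. Let $\Ind Z$ be the family on $\bigoplus_{n\ge0}X^nH'$ which is the shift $\Sigma$ in colour $i$ and $\bigoplus_nX^nZ$ in the other colours. We call $X^nH'$ \emph{level $n$}. If $Z$ is a $\delta$-family then so is $\Ind Z$. An $\eps$-embedding $U$ of $Z$ in $Z'$ gives a level-preserving $\eps$-embedding $\bigoplus_nX^n(U)$ of $\Ind Z$ in $\Ind Z'$, which is unitary if $U$ is. If $L'(M)$ is the Fock family in the colours $j\ne i$, then
\[
\Ind L'(M)=L(M)\qquad\text{and}\qquad X^nL'(M)=L'(X^nM).
\]

\begin{lemma}\label{lem:dilate}
Let $T=(A,Y)$ be as above and let $N\ge2$. There are $O(N^{-1}+N\delta)$-intertwiners $V_0$ from $T$ to $\Ind Y^K$ and $V_1$ from $T$ to $\Ind Y$ such that
\begin{itemize}
\item[(1)] $V_0^*V_0+V_1^*V_1=1$;
\item[(2)] $V_0$ has range in the levels below $3N$, and restricts to the identity map of $K$ onto level $0$; and
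\item[(3)] $V_1$ has range in the levels strictly between $N$ and $2N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta_m$ be $0$ for $m\le2N$, $\pi/2$ for $m\ge3N$, and linear in between. Put $a_m=\cos\theta_m$, $b_m=\sin\theta_m$ and $D=\Omega_{3N}\diag(b_0,\dots,b_{3N})\Omega_{3N}^*$. Let
\[
f_n=c\max\{0,\min\{n-N,2N-n\}\},
\]
with $c>0$ chosen so that $\sum f_n^2=1$. Then $c=O(N^{-3/2})$, so $\sum_n|f_n-f_{n-1}|^2=O(N^{-2})$. Define
\[
V_0h:=(a_mQA^{*m}h)_{m\ge0},\qquad V_1h:=(f_nA^{*n}Dh)_{n\ge0}.
\]
The range of $D$ lies in that of $A^{2N}$, so $V_1^*V_1=D^2$, while $V_0^*V_0=1-D^2$. This gives (1), and (2) and (3) are clear.

In the colours $j\ne i$, \eqref{eq:wold} shows that $V_0$ and $D$ are $O(N\delta)$-intertwiners. Each $A^{*n}$ is an $n\delta$-intertwiner from $Y$ to $X^nY$, and $\sum f_n^2=1$, so $V_1$ is also an $O(N\delta)$-intertwiner.

In colour $i$, the $m$th components of $V_0A-\Sigma V_0$ and $V_0A^*-\Sigma^*V_0$ are
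\[
(a_m-a_{m-1})QA^{*(m-1)}\qquad\text{and}\qquad(a_m-a_{m+1})QA^{*(m+1)},
\]
the first being $0$ for $m=0$. The column $(QA^{*m})_m$ is a contraction, so both errors are $O(N^{-1})$. Next, $\|DA-AD\|\le\max_m|b_{m+1}-b_m|=O(N^{-1})$. So, up to errors of total norm $O(N^{-1})$, the $n$th components of $V_1A-\Sigma V_1$ and $V_1A^*-\Sigma^*V_1$ are
\[
(f_n-f_{n-1})A^{*(n-1)}D\qquad\text{and}\qquad(f_n-f_{n+1})A^{*(n+1)}D.
\]
These columns have norm $O(N^{-1})$ by the choice of $f$.
\end{proof}

The low levels of $\Ind Y^K$ can be mapped back to $T$, and a band of levels can be spread over many high levels. The next two lemmas make this precise.

\begin{lemma}\label{lem:return}
If a family $S$ has an $\eta$-embedding $V$ in $\Ind Y^K$ with range in the levels below $n$, then $S$ has an $(\eta+O(n\delta))$-embedding in $T$.
\end{lemma}

\begin{proof}
Let $J$ be $A^m$ on level $m$ for $m\le n$, and $0$ on higher levels. Then $J$ is a partial isometry, and it is an $O(n\delta)$-intertwiner in the colours $j\ne i$ by \eqref{eq:wold}. On the levels below $n$ we have $J\Sigma=AJ$ and, since $A^*K=0$, also $J\Sigma^*=A^*J$. So $JV$ is the required embedding.
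\end{proof}

\begin{lemma}\label{lem:spread}
Let $Y$ and $Z$ be families in the colours $j\ne i$, and let $U$ be an $\eta$-embedding of $X^NY$ in $\bigoplus_{l\ge1}X^{3lN}Z$. Let $V$ be a contractive $\eta'$-intertwiner from a family $S$ to $\Ind Y$ with range in the levels strictly between $N$ and $2N$. Then there is an $(\eta+\eta')$-intertwiner $V'$ from $S$ to $\Ind Z$, with range in the levels from $3N$ upwards, such that $V'^*V'=V^*V$.
\end{lemma}

\begin{proof}
For $0\le n\le N$, the isometry $X^n(U)$ maps level $N+n$ of $\Ind Y$ into the sum of the levels $3lN+n$ of $\Ind Z$. These sums are orthogonal for different $n$. So we obtain a partial isometry $\Theta$, which we take to be zero on the remaining levels. It is an $\eta$-intertwiner in the colours $j\ne i$, and it commutes with $\Sigma$ and $\Sigma^*$ on the levels strictly between $N$ and $2N$. Take $V'=\Theta V$.
\end{proof}

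\subsection{Embedding one family in another}

\begin{prop}\label{prop:embed}
Let $S$ and $T$ be $\delta$-families in $k$ colours on modules $H'$ and $H$. Then $S$ has an $O(\delta^{1/2})$-embedding in $T$ in each of the following cases:
\begin{itemize}
\item[(1)] $(H')^{\oplus2^k}\precsim M(T)$;
\item[(2)] $H$ and $H'$ are graded Hilbert spaces, $S_1$ is invertible, and every $M(T)_v$ is nonzero.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $k$, starting from $k=0$ in case (1), where there is nothing to prove, and from $k=1$ in case (2). We may assume that both families consist of isometries. Put $N=\lceil\delta^{-1/2}\rceil$.

Suppose that $k=1$ in case (2), and let $K=\ker T_1^*=M(T)$. Since $S_1$ is unitary, Lemma~\ref{lem:dilate} applied to $S$ has $V_0=0$, so $V_1$ is an $O(\delta^{1/2})$-embedding of $S$ in $\Ind H'$. Also $H'\cong X^nH'$ for all $n$, so each vertex $v$ with $H'_v\ne0$ emits paths of every length. Every $K_w$ is nonzero, so $\bigoplus_{l\ge1}X^{3lN}K$ is infinite-dimensional at such $v$. Hence $X^NH'\precsim\bigoplus_{l\ge1}X^{3lN}K$, and Lemma~\ref{lem:spread} gives an $O(\delta^{1/2})$-embedding of $S$ in $\Ind K$. The map $(T_1^n)_{n\ge0}$ is a $0$-embedding of $\Ind K$ in $T$, which settles this case.

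For the inductive step in either case, remove colour $k$. Write $T=(A,Y)$ and $S=(A',Y')$, and let $K$ and $K'$ be the kernels of $A^*$ and $A'^*$. The family $Z:=(Y')^{K'}\oplus Y'$ is an $O(\delta)$-family on $K'\oplus H'\precsim H'\oplus H'$. In case (2) the operator $Z_1$ is invertible, because the unitary $S_1$ commutes to within $\delta$ with the projection onto $K'$. By \eqref{eq:samegap} and the inductive hypothesis, $Z$ has an $O(\delta^{1/2})$-embedding in $Y^K$.

By Lemma~\ref{lem:dilate}, the column $(V_0,V_1)$ is an $O(\delta^{1/2})$-embedding of $S$ in $\Ind Z$ with range in the levels below $3N$. So $S$ has such an embedding in $\Ind Y^K$, and Lemma~\ref{lem:return} completes the proof.
\end{proof}

\section{A quantitative uniqueness theorem}\label{sec:main}

Let $\kappa(E)$ be the least $\kappa\in\NN$ such that, for each $i$, every vertex which emits a path of degree $\kappa e_i$ emits paths of degree $ne_i$ for all $n$. If there is no such $\kappa$, put $\kappa(E)=\infty$. Then $\kappa(E)=0$ exactly when $E$ has no sinks, that is, when every vertex emits an edge of each colour. Since long paths contain cycles, $\kappa(E)\le|E^0|$.

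\begin{theorem}\label{thm:main}
For each $k$ there are constants $c_k,C_k>0$ with the following property. Let $E$ be any product system of graphs over $\NN^k$, let $\delta>0$, and let $T$ be a $\delta$-family on a graded Hilbert space such that every $M(T)_v$ is nonzero. If $\delta^{1/2}+\kappa(E)\delta\le c_k$, then
\[
\dist\big(T,L(M(T))\big)\le C_k\big(\delta^{1/2}+\kappa(E)\delta\big).
\]
If every $M(T)_v$ is infinite-dimensional, the same statement holds with $\kappa(E)$ replaced by $0$.
\end{theorem}

By Lemma~\ref{lem:quad}(3), $\delta$-families with gaps of different dimensions are a definite distance apart. So the numbers $\dim M(T)_v$ classify the families in the theorem up to the stated error.

The idea of the proof is to embed $T$ in $\Ind Y^K$ so as to fill level $0$. The complementary family is then invertible in one colour, and so $T$ absorbs it. It is important that the complement satisfies the relations up to the \emph{square} of the error in the embedding.

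\begin{proof}
Write $M=M(T)$. If every $M_v$ is infinite-dimensional, Proposition~\ref{prop:embed}(1) gives $O(\delta^{1/2})$-embeddings of $T^\infty$ in $L(M)$ and of $L(M)^\infty$ in $T$. The last assertion then follows from Lemma~\ref{lem:split}(2).

We prove the first assertion by induction on $k$, the case $k=0$ being trivial. Put
\[
\eps=\delta^{1/2}+\kappa(E)\delta,\qquad N=\max\{\lceil\delta^{-1/2}\rceil,\kappa(E)\},
\]
so that $N^{-1}+N\delta=O(\eps)$. We may assume that $T$ consists of isometries. Remove colour $1$, and write $T=(A,Y)$ as in \S\ref{sec:colour}. Deleting a colour does not increase $\kappa$, so \eqref{eq:samegap} and the inductive hypothesis give
\begin{equation}\label{eq:IH}
\dist\big(Y^K,L'(M)\big)=O(\eps).
\end{equation}

We claim that $X^NY$ has an $O(\eps)$-embedding in $\bigoplus_{l\ge1}X^{3lN}Y^K$. By Proposition~\ref{prop:embed}(1), $Y$ has an $O(\eps)$-embedding in $L'(\ell^2)$, so $X^NY$ has one in $L'(X^N\ell^2)$. If $(X^N\ell^2)_v\ne0$, then $v$ emits a path of degree $Ne_1$. Since $N\ge\kappa(E)$, it emits paths of degree $3lNe_1$ for all $l$, and so $\bigoplus_{l\ge1}X^{3lN}M$ is infinite-dimensional at $v$. Thus $L'(X^N\ell^2)$ is a direct summand of
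\[
L'\Big(\bigoplus_{l\ge1}X^{3lN}M\Big)=\bigoplus_{l\ge1}X^{3lN}L'(M),
\]
and the claim follows from \eqref{eq:IH}.

Take $V_0$ and $V_1$ from Lemma~\ref{lem:dilate}. By the claim and Lemma~\ref{lem:spread}, we can replace $V_1$ by an $O(\eps)$-intertwiner $V_1'$ from $T$ to $\Ind Y^K$ with range orthogonal to that of $V_0$. Then $V:=V_0+V_1'$ is an $O(\eps)$-embedding of $T$ in $\Ind Y^K$. Since $V_0$ is isometric on $K$, the operator $V_1'$ vanishes there, and so the range of $V$ contains level $0$.

Let $Z$ be the compression of $\Ind Y^K$ by $Q':=1-VV^*$. Since $\delta\le\eps^2$, Lemmas~\ref{lem:split}(1) and~\ref{lem:quad}(1) show that $Z$ is an $O(\eps^2)$-family and that
\begin{equation}\label{eq:TZ}
\dist(T\oplus Z,\Ind Y^K)=O(\eps).
\end{equation}
The projection $Q'$ is orthogonal to level $0$, so $Q'\Sigma\Sigma^*Q'=Q'$, and
\[
\|Z_1Z_1^*-Q'\|=\|Q'\Sigma(1-Q')\Sigma^*Q'\|=O(\eps^2).
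\]
Thus both $Z_1Z_1^*$ and $Z_1^*Z_1$ are close to the identity, and $Z_1$ is invertible. Proposition~\ref{prop:embed}(2), applied with a multiple of $\eps^2$ in place of $\delta$, gives an $O(\eps)$-embedding of $Z^\infty$ in $T$. By Lemma~\ref{lem:split}(2), $\dist(T,T\oplus Z)=O(\eps)$. Combining this with \eqref{eq:TZ} and \eqref{eq:IH} shows that $T$ is within $O(\eps)$ of $\Ind L'(M)=L(M)$.
\end{proof}

For finitely aligned systems we can use the weaker hypothesis which corresponds to \eqref{eq:RS}. For the infinite $k$-graphs of \cite[Corollary~9.4]{RS}, no hypothesis on the gaps is needed.

\begin{cor}\label{cor:fa}
Let $E$ be a finitely aligned product system over $\NN^k$, and let $T$ be a $\delta$-family on a graded Hilbert space, where $\eps:=\delta^{1/2}+\kappa(E)\delta$ is small in terms of $k$. Suppose that either
\begin{itemize}
\item[(1)] $T$ has weak gaps for $\{e_1,\dots,e_k\}$, or
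\item[(2)] every vertex emits infinitely many edges of each colour, and every $t_v$ is nonzero.
\end{itemize}
Then for each finite set $\Lambda$ of vertices and edges there is a Toeplitz-Cuntz-Krieger $E$-family $\{t'_\lambda\}$ on the same Hilbert space, unitarily equivalent to a Fock family $L(M)$ with every $M_v\ne0$, such that $\|t_\lambda-t'_\lambda\|\le2C_k\eps$ for $\lambda\in\Lambda$.
\end{cor}

\begin{proof}
In case (1), take $\rho$ as in Lemma~\ref{lem:weak}. The last paragraph of the proof of that lemma shows that $\rho(T)$ is a $\delta$-family, and we apply Theorem~\ref{thm:main} to it.

We show that (2) implies (1). Fix $v$ and a finite set $\Lambda'$ of edges. As in the proof of \cite[Corollary~9.4]{RS}, there is a path $\mu$ of degree $(1,\dots,1)$ with source $v$, none of whose initial edges $\mu(0,e_i)$ lies in $\Lambda'$: add one edge at a time, noting that finite alignment excludes only finitely many choices at each step. Let $h$ be a unit vector in the summand of $X_1\cdots X_kH$ indexed by $\mu$, and let $\xi=T_1\cdots T_kh$. Then $\|\xi\|=1+O(\delta)$. Moving $T_i$ to the front shows that $T_i^*\xi$ is within $O(\delta)$ of the summand of $X_iH$ indexed by $\mu(0,e_i)$. Hence $\sum_{\lambda\in\Lambda'}\|t_\lambda^*\xi\|^2=O(\delta^2)$.
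\end{proof}

\section{Uniqueness inside a $C^*$-algebra}\label{sec:inB}

In this section $B$ is any $C^*$-algebra. We call a $\delta$-family $T$ on a module $H$ \emph{ample} if $H\oplus H\precsim M(T)$.

\begin{theorem}\label{thm:inB}
For each $k$ there are constants $c_k,C_k>0$ with the following property. Let $E$ be a product system of graphs over $\NN^k$, let $0<\delta\le c_k$, and let $T$ be an ample $\delta$-family on a module $H$.
\begin{itemize}
\item[(1)] If $T'$ is an ample $\delta$-family on a module isomorphic to $H$, then $\dist(T,T')\le C_k\delta^{1/2}$.
\item[(2)] There is an ample $0$-family $T'$ on $H$ with $\|T-T'\|\le C_k\delta^{1/2}$.
\end{itemize}
\end{theorem}

Infinite direct sums need not fit inside $H$, so we replace Lemma~\ref{lem:split}(2) by a homotopy argument. To keep the exponent $\frac12$, the homotopy has to pass through $O(\delta)$-families, although our embeddings have errors of order $\delta^{1/2}$. The following lemma deals with this.

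\begin{lemma}\label{lem:correct}
Let $(A,Y)$ and $K$ be as in \S\ref{sec:colour}, and let $\tilde Y$ be an $O(\delta)$-family on $K$ with $\|\tilde Y-Y^K\|=O(\delta^{1/2})$. There is a family $Y^\sharp$ on $H$, depending continuously on $\tilde Y$, such that $(A,Y^\sharp)$ is an $O(\delta)$-family and $(Y^\sharp)^K=\tilde Y$.
\end{lemma}

\begin{proof}
Let $N=\lceil\delta^{-1/2}\rceil$, extend $D:=\tilde Y-Y^K$ by zero to a family on $H$, and put
\[
C:=\sum_{n=0}^{N-1}\Big(1-\frac nN\Big)A^nDA^{*n},\qquad Y^\sharp:=Y+C.
\]
Then $(Y^\sharp)^K=\tilde Y$. Since $D_jA=0$ and $A^*D_j=0$, we have
\[
C_jA-AC_j=-\frac1N\sum_{n<N}A^{n+1}D_jA^{*n},\qquad
A^*C_j-C_jA^*=-\frac1N\sum_{n<N}A^nD_jA^{*(n+1)}.
\]
The terms in each sum have orthogonal ranges, as do their adjoints. So both operators have norm at most $\|D\|/N=O(\delta)$, which gives the relations involving $A$.

Let $Y^\circ=\Omega_N(Y^K\oplus\dots\oplus X^{N-1}Y^K\oplus X^NY)\Omega_N^*$. This is an $O(\delta)$-family, and it is within $O(\delta^{1/2})$ of $Y$ by \eqref{eq:wold}. Adding $C$ replaces each copy of $Y^K$ by a convex combination of $Y^K$ and $\tilde Y$, so $Y^\circ+C$ is an $O(\delta)$-family by Lemma~\ref{lem:quad}(2). The same lemma now shows that $Y^\sharp=Y+(Y^\circ+C)-Y^\circ$ is an $O(\delta)$-family.
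\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inB}]
Put $\eps=\delta^{1/2}$. We may assume that the given families consist of isometries, so that $X_iH\precsim H$. Ampleness gives $H^{\oplus n}\precsim M(T)$ for all $n$. So by Proposition~\ref{prop:embed}(1), every $O(\delta)$-family on a summand of some $H^{\oplus n}$ has an $O(\eps)$-embedding in $T$, with a constant independent of $n$. We prove each part by induction on $k$, the case $k=0$ being trivial.

(1) Remove colour $1$, and write $T=(A,Y)$, $T'=(A',Y')$ and $K=\ker A^*$. By \eqref{eq:samegap}, $Y$ and $Y'$ are ample. By the inductive hypothesis we may conjugate $T'$ so that it acts on $H$ and $\|Y-Y'\|=O(\eps)$. Then $Y_t:=(1-t)Y+tY'$ is an $O(\delta)$-family for $t\in[0,1]$, by Lemma~\ref{lem:quad}(2).

By \eqref{eq:samegap} and Proposition~\ref{prop:embed}(1), there is an $O(\eps)$-embedding $W$ of $XY$ in $Y^K$. Put
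\[
\tilde Y_t:=W(XY_t)W^*\oplus(Y^K)^{1-WW^*}.
\]
By Lemmas~\ref{lem:split}(1) and~\ref{lem:quad}(1), this is an $O(\delta)$-family on $K$ within $O(\eps)$ of $Y^K$. Lemma~\ref{lem:correct} gives a continuous path of $O(\delta)$-families $Z_t=(A,Y_t^\sharp)$ on $H$. Now $W$ is a $0$-embedding of $XY_t$ in $\tilde Y_t$, and hence an $O(\delta)$-embedding of $XY_t$ in $Y_t^\sharp$. Also $A^*W=0$.

For $A''\in\{A,A'\}$, consider the families
\[
\left(\begin{pmatrix}\cos\theta\,A''&0\\ \sin\theta\,W&A\end{pmatrix},\ Y_t\oplus Y_t^\sharp\right)
\]
on $H\oplus H$. The matrix is an isometry. By \eqref{eq:mixed}, we obtain an $O(\delta)$-family if $(t,A'')=(0,A)$, if $(t,A'')=(1,A')$, or if $\theta=\pi/2$. Starting from $(t,A'')=(0,A)$, increase $\theta$ from $0$ to $\pi/2$, then increase $t$ to $1$, and then decrease $\theta$ to $0$ with $A''=A'$. This joins $T\oplus Z_0$ to $T'\oplus Z_1$. Following $T'\oplus Z_t$ back to $t=0$, we get a norm-continuous path of $O(\delta)$-families from $T\oplus Z_0$ to $T'\oplus Z_0$.

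Choose points $\Phi_0=T\oplus Z_0,\Phi_1,\dots,\Phi_n=T'\oplus Z_0$ on this path with $\|\Phi_m-\Phi_{m+1}\|\le\eps$, and let $Z=Z_0\oplus\Phi_1\oplus\dots\oplus\Phi_{n-1}$. Writing $\approx$ for distance $O(\eps)$, we have
\[
T\oplus Z=\Phi_0\oplus\dots\oplus\Phi_{n-1}\approx\Phi_1\oplus\dots\oplus\Phi_n\cong T'\oplus Z.
\]
The family $T\oplus Z$ has an $O(\eps)$-embedding in $T$, and $T$ has one in $T'$. So by Lemma~\ref{lem:split}(1) there are families $S$ and $S'$ with $T\approx T\oplus Z\oplus S$ and $T'\approx T\oplus S'$. Therefore
\[
T'\approx T\oplus S'\approx T\oplus Z\oplus S\oplus S'\approx T'\oplus Z\oplus S\approx T\oplus Z\oplus S\approx T.
\]

(2) The inductive hypothesis gives an ample $0$-family $Y$ on $H$ in the colours $2,\dots,k$. For each small $\eta>0$, Proposition~\ref{prop:embed}(1) gives an $\eta$-embedding of $XY\oplus Y$ in $Y$. Call its components $A:XH\to H$ and $W:H\to H$. Then $(A,Y)$ is an $\eta$-family by \eqref{eq:mixed}. Since $A^*W=0$, the isometry $W$ is an $\eta$-embedding of $Y$ in $Y^{\ker A^*}$. So Lemma~\ref{lem:quad}(3) and \eqref{eq:samegap} show that $(A,Y)$ is ample.

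Thus there are ample $4^{-n}\delta$-families $T^{(n)}$ on $H$ with $T^{(0)}=T$. By (1), we can conjugate them successively so that $\|T^{(n+1)}-T^{(n)}\|=O(2^{-n}\eps)$. They converge to a $0$-family within $O(\eps)$ of $T$, which is ample by Lemma~\ref{lem:quad}(3).
\end{proof}

Now let $E$ be row-finite. Suppose that we have mutually orthogonal projections $t_v\in B$, and elements $t_\lambda\in t_{s(\lambda)}Bt_{r(\lambda)}$ for the edges $\lambda$. They define a family on the module $H_v=t_vB$. At each vertex, the operators in Definition~\ref{def:delta} are finite matrices over $B$, and if their norms are at most $\delta$ we call $\{t_\lambda\}$ a \emph{$\delta$-family in $B$}. Its gap projection consists of projections $q_v\in t_vBt_v$.

\begin{cor}
Let $E$ be a row-finite product system over $\NN^k$, and let $\{t_\lambda\}$ be a $\delta$-family in $B$ with $0<\delta\le c_k$. Suppose that $t_v\oplus t_v$ is Murray-von Neumann subequivalent to $q_v$ for every $v$. This holds, in particular, if $B$ is purely infinite and simple and every $q_v$ is nonzero.
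\begin{itemize}
\item[(1)] There is a Toeplitz-Cuntz-Krieger $E$-family $\{t'_\lambda\}$ in $B$ with $t'_v=t_v$ for all vertices and $\|t'_\lambda-t_\lambda\|\le C_k\delta^{1/2}$ for all edges. It satisfies \eqref{eq:RS} if every $t_v$ is nonzero.
\item[(2)] If $\{t''_\lambda\}$ satisfies the same hypotheses and $t''_v$ is equivalent to $t_v$ for all $v$, then there are $u_v\in B$ such that $u_v^*u_v=t_v$, $u_vu_v^*=t''_v$, and $\|u_{s(\lambda)}t_\lambda u_{r(\lambda)}^*-t''_\lambda\|\le2C_k\delta^{1/2}$ for all edges.
\end{itemize}
\end{cor}

\begin{proof}
For projections $p,q\in B$, the adjointable operators $pB\to qB$ are the left multiplications by elements of $qBp$. So the hypothesis says that the family is ample, and Theorem~\ref{thm:inB} applies. The products in \eqref{eq:RS} for $\{t'_\lambda\}$ dominate its gap projection at $v$, which is nonzero by ampleness when $t_v\ne0$. In a purely infinite simple algebra $B$, every projection in a matrix algebra over $B$ is subequivalent to every nonzero projection \cite{C}.
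\end{proof}

\section{Sharpness of the results}

The first two examples show that, for $k\ge2$, neither term in Theorem~\ref{thm:main} can be improved, even if we only ask for some exact family nearby. We describe them for $k=2$. For larger $k$, tensor the first with further shifts, and regard the second as having no edges of the other colours.

\begin{example}[The exponent $\frac12$]
Let $E$ have one vertex and one edge of each colour, so that $\kappa(E)=0$. For $|z|=1$, define isometries on $\ell^2(\NN^2)$ by
\[
T_1e_{m,n}=e_{m+1,n},\qquad T_2e_{m,n}=z^me_{m,n+1}.
\]
They satisfy $T_2T_1=zT_1T_2$, and form a $\delta$-family with $\delta=|1-z|$ and a one-dimensional gap. Suppose that $T'$ is a $0$-family with $\|T-T'\|<\eps\le\frac14$. Its gap projection is within less than $4\eps$ of that of $T$, and so is nonzero. Hence $T'$ contains the pair of coordinate shifts on $\ell^2(\NN^2)$, which has almost invariant unit vectors. So there is a unit vector $\xi$ with $\|(T_i-1)\xi\|\le\eps$ for $i=1,2$. Applying $T_i^*$ gives $\|(T_i^*-1)\xi\|\le\eps$, and therefore
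\[
\delta(1-2\eps)\le\big|\big([T_1,T_2]\xi\mid\xi\big)\big|=\big|\big([T_1-1,T_2-1]\xi\mid\xi\big)\big|\le2\eps^2.
\]
Thus every $0$-family is at distance at least $\min\{\frac14,\frac12\delta^{1/2}\}$ from $T$. The argument applies equally to the ample family $T^\infty$, so the exponent in Theorem~\ref{thm:inB} is also optimal.
\end{example}

\begin{example}[The effect of sinks]
Let $n\ge1$ and $E^0=\{0,\dots,n\}^2$, with one path of degree $y-x$ from $x$ to $y$ whenever $x\le y$. Then $\kappa(E)=n+1$. Fix $0<\delta\le\frac1{100}$. For an edge $\lambda$ with source $(a,b)$, let $z_\lambda=1$ in colour $1$ and $z_\lambda=e^{ia\delta}$ in colour $2$. These scalars define a $\delta$-family on the graded space with $\CC^m$ at each vertex. Let $T$ be its direct sum with the Fock representation, which has dimension at most $(n+1)^2$ at each vertex. All the gaps of $T$ are nonzero.

Suppose that $T'$ is a $0$-family with $\eps:=\|T-T'\|\le\frac1{100}$. Let $u_\lambda\in M_m(\CC)$ be the compression of $t'_\lambda$ to the copies of $\CC^m$, and put $a_\lambda=\tr\log(\bar z_\lambda u_\lambda)$, where $\tr$ is the normalised trace. Then $|a_\lambda|\le2\eps$. Consider a square $\alpha\beta=\gamma\mu$ in which $\alpha$ and $\mu$ have colour $1$, and let $w=u_\alpha u_\beta(u_\gamma u_\mu)^{-1}$. We have $\|w-1\|\le\frac12$. Since $t'_\alpha t'_\beta=t'_\gamma t'_\mu$, the rank of $w-1$ is at most $2(n+1)^2$. By multiplicativity of the determinant and continuity, $\tr\log$ is additive on products of matrices this close to $1$. Hence
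\[
|i\delta+a_\alpha+a_\beta-a_\gamma-a_\mu|=|\tr\log w|\le2(n+1)^2/m.
\]
When we sum over the $n^2$ squares, only the $4n$ boundary edges survive, so
\[
n^2\delta\le8n\eps+2n^2(n+1)^2/m.
\]
For $m\ge4(n+1)^2/\delta$, it follows that every $0$-family is at distance at least $\min\{\frac1{100},\frac1{32}\kappa(E)\delta\}$ from $T$. This use of determinants is modelled on \cite{EL}.
\end{example}

\begin{example}[The hypotheses on the gaps]
The $n\times n$ clock and shift matrices form a $(2\pi/n)$-family with zero gap for the $2$-graph with one vertex and one edge of each colour. Their distance from the pairs of commuting unitaries does not tend to $0$ \cite{V83,EL}, and isometric matrices are unitary. So the hypothesis on the gaps cannot be removed from Theorem~\ref{thm:main}. The direct sum of these matrices with the Fock representation has a nonzero gap, but it is not close to any exact family in $B=M_n(\CC)\oplus B(\ell^2(\NN^2))$. So ampleness in Theorem~\ref{thm:inB} cannot be replaced by nonvanishing of the gaps.
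\end{example}

\begin{example}[Amplification for other semigroups]\label{eg:amp}
Let $G=\ZZ+\sqrt2\,\ZZ\subset\RR$ and $P=G\cap[0,\infty)$, and let $E$ have one path of each degree. Given a finite $R\subset P$, a close rational approximation to $\sqrt2$ yields a homomorphism $\phi:G\to\ZZ$ which is strictly positive on the strictly positive elements of $R\cup(R-R)\cup\{1\}$. Let $S$ be the unilateral shift, and put $T_p=S^{\phi(p)}$ if $\phi(p)\ge0$ and $T_p=0$ otherwise. This is an $(R,0)$-family which has gaps for $R$, and $1-T_1T_1^*$ has finite rank. In every nonzero Fock family $1-L_1L_1^*$ has infinite rank, because $P\cap[0,1)$ is infinite. Hence $\dist_{\{1\}}(T,L(M))\ge\frac12$ for all $M$. Thus the amplification in Theorem~\ref{thm:general} is needed even when $G$ is abelian and totally ordered.
\end{example}

\end{document}
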